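\documentclass[aps,eqsecnum,preprint,12pt,amsfonts,amsmath]{revtex4}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\Trr{{\rm Tr}_{\rm ren}}
\def\M{{\mathcal M}}
\def\nn{\nonumber}

\begin{document}

\title{Beyond radial symmetry : a renormalized Gelfand-Yaglom formula for prefactors in false vacuum decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the angular momentum cutoff method for one-loop determinants to backgrounds with no symmetry. For any smooth, rapidly decreasing Hermitian matrix potential $V(x)$, the $\overline{\rm MS}$ determinant of $-\Box+m^2+V$ is obtained from one matrix initial value problem, which couples the partial waves $l\leq L$, and from subtraction terms that are single radial integrals generated by a simple recursion. The formula holds in every dimension $d\geq 2$, and at finite temperature for $d\geq 3$. With $J$ subtraction terms, $J$ even and $J>d-4$, we prove that the error is $O(L^{d-J-4})$. In four dimensions we evaluate the lowest subtractions in closed form. They contain the radial result of Dunne and Min, and a new term from couplings across the cutoff. We also show that zero modes can be removed by a single jump in the initial value problem.
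\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The decay rate of a metastable vacuum is determined by a classical saddle point, the bounce, and by the determinant of the fluctuations about it \cite{langer,coleman,affleck}. For a radially symmetric bounce this determinant is well understood. Each partial wave is treated with the Gelfand-Yaglom formula \cite{gy}, and the divergent sum over partial waves is then renormalized. Baacke and Lavrelashvili \cite{baacke} did this by subtracting Feynman diagrams. Dunne and Min \cite{dm}, using the angular momentum cutoff of \cite{dhlm}, found a four dimensional formula in which all subtractions are local in the potential. Their formula was extended to $d=2,3$ in \cite{dk}, and to higher dimensions and faster convergence in \cite{hurmin,bubbledet}. The furthest such extension we know of, by Shoji and Yamaguchi \cite{shoji}, uses heat kernel coefficients corrected by total derivatives. They construct these through sixth order, which suffices for $d\leq 13$, and leave their existence at all orders unproved. There has also been analytic progress in the thin-wall regime \cite{thinwall}.

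All of these results require the fluctuation operator to be separable. This is justified for a homogeneous vacuum at zero temperature \cite{spherical}. It fails for nucleation near an impurity of general shape. It also fails for the time dependent periodic bounces that arise at intermediate temperatures \cite{periodic}, a regime already proposed as an application in \cite{dm}. Much less is known in such cases. Forman's theorem \cite{forman} relates determinants to those of operators on a boundary. Ossipov \cite{ossipov} found a matrix Gelfand-Yaglom formula that needs no symmetry. It is exact on a lattice, but it diverges in the continuum, and neither its renormalization for a general potential nor zero modes are treated there. Coupled partial waves have been used for scattering from asymmetric potentials \cite{forrow}, and worldline methods give statistical estimates for general backgrounds \cite{gies}. The existence of a simple and efficient field theoretic analogue of the Gelfand-Yaglom formula was recently described as an open question \cite{fpt}.

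In this paper we remove the symmetry assumption from the method of \cite{dm}, while keeping subtractions that are local in the radius. The result, Eq.~(\ref{main}), applies in any dimension, to any number of mixing scalar fields, and at finite temperature. Its error is proved to decrease as any prescribed power of the cutoff. The main idea is to truncate the potential first, and to build the subtractions from the truncated potential. The truncation commutes with the free operator, so the same algebraic identities hold with and without the cutoff, and no WKB analysis of the coupled equations is needed.

Consider a multiplet of real scalar fields with Euclidean action
\begin{equation}
S[\phi]=\int d^dx\left(\frac12(\partial_\mu\phi)^2+U(\phi,x)\right) ,
\end{equation}
where any explicit $x$ dependence is localized. The fluctuation operator about a bounce $\phi_{\rm cl}$ is
\begin{equation}
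\M=\M_0+V(x),\qquad \M_0=-\Box+m^2,\qquad V=U''(\phi_{\rm cl}(x),x)-m^2 ,
\end{equation}
with $m^2$ the mass matrix far from the bounce. Let $D$ denote the renormalized ratio $\det\M/\det\M_0$, and $D'$ the same ratio with zero eigenvalues omitted. Suppose that the zero modes $\psi_1,\dots,\psi_{n_0}$ are the derivatives of $\phi_{\rm cl}$ with respect to its collective coordinates. Then the one-loop rate per unit volume of these coordinates is \cite{coleman,gervais}
\begin{equation}
\gamma=\det\left(\frac{\langle\psi_a,\psi_{a'}\rangle}{2\pi}\right)^{1/2}|D'|^{-1/2}\,e^{-S[\phi_{\rm cl}]} ,
\label{rate}
\end{equation}
where $S$ is measured from the false vacuum. If the false vacuum is itself inhomogeneous, $D'$ is divided by the value of $D$ for that configuration. Our task is to compute $D$ and $D'$ for a given $V$.

Section \ref{background} states our assumptions and defines the cutoff. Section \ref{prefactor} gives the initial value problem for the truncated determinant, and the rule for zero modes. In Section \ref{renormalization} we derive the renormalized formula, work it out in four dimensions and at finite temperature, and compare with the radial results. Section \ref{conclusions} discusses its limitations. The Appendices contain the derivation of the zero mode rule, the error estimates, and the four dimensional sums.

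\section{Expanding the Classical Background in Partial Waves}
\label{background}

Spacetime is either $\mathbb R^d$, or $\mathbb R^{d-1}\times S^1$ with Euclidean time $\tau$ of period $\beta$. Let $k\geq2$ be the number of noncompact directions, and let $r$ be the radius in $\mathbb R^k$, measured from any chosen origin. We assume that $m$ is a positive diagonal matrix. We also assume that $V(x)$ is Hermitian and smooth, and that it decreases, with all its derivatives, faster than any power of $r$. Nothing else about the background is used.

Expand a fluctuation as $\psi=r^{1-k/2}\sum_\alpha f_\alpha(r)\,y_\alpha$. Each $y_\alpha$ is the normalized product of a spherical harmonic of degree $l$, a unit vector $i$ in field space and, at finite temperature, a Matsubara mode of frequency $\omega_n=2\pi n/\beta$. We call $\alpha$ a channel. On $f_\alpha$ the free operator acts as
\begin{equation}
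\M_0=-\frac{d^2}{dr^2}-\frac1r\frac{d}{dr}+\frac{\nu_\alpha^2}{r^2}+m_\alpha^2 ,\qquad
\nu_\alpha=l+\frac k2-1,\qquad m_\alpha^2=m_i^2+\omega_n^2 ,
\label{radial}
\end{equation}
with $\omega_n$ absent on $\mathbb R^d$. Its inverse $G=\M_0^{-1}$ has the kernel $I(r_<)K(r_>)$ with respect to the measure $r\,dr$, where
\begin{equation}
I(r)={\rm diag}\,I_{\nu_\alpha}(m_\alpha r),\qquad K(r)={\rm diag}\,K_{\nu_\alpha}(m_\alpha r) .
\end{equation}
The potential couples the channels through the matrix $V_{\alpha\alpha'}(r)=\int y_\alpha^\dagger Vy_{\alpha'}$, the integral being over angles and $\tau$. A term of degree $j$ in the Taylor series of $V$ about $r=0$ connects only harmonics with $|l-l'|\leq j$. Hence
\begin{equation}
V_{\alpha\alpha'}(r)=O\big(r^{|l-l'|}\big),\qquad r\to0 .
\label{origin}
\end{equation}

Let $P$ be the projector onto the finitely many channels with $l\leq L$ and $|n|\leq L$, and define
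\begin{equation}
Q=1-P,\qquad V_L=PVP,\qquad B=G^{1/2}VG^{1/2},\qquad B_L=PBP .
\end{equation}
The projector $P$ commutes with $\M_0$ and with functions of $r$. Appendix B shows that $B_L$ is trace class, and that $\Tr|B|^b<\infty$ for $b>d/2$.

\section{Computing the Truncated Determinant}
\label{prefactor}

Let $T_L(r)$ be the matrix, on the retained channels, that solves
\begin{equation}
T_L''+\left(\frac1r+2I^{-1}I'\right)T_L'-\left(I^{-1}V_LI\right)T_L=0,\qquad T_L(0)=1,\quad T_L'(0)=0 .
\label{teq}
\end{equation}
For a radial potential this is the equation used in \cite{baacke,dm}. In general $I^{-1}V_LI$ contains the factors $r^{l'-l}$, which can be singular at the origin, but by (\ref{origin}) it remains bounded there. The truncated determinant is
\begin{equation}
\det(1+B_L)=\lim_{R\to\infty}\det T_L(R)\equiv\det T_L(\infty) .
\label{gy}
\end{equation}
The limit refers to the determinant, since for unequal $m_\alpha$ the entries of $T_L$ need not converge.

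Formulas of this kind are standard for semi-separable kernels \cite{gm}. We recall the argument in order to include the singular endpoint. With $K_R(r)=K(r)-I(r)K(R)I(R)^{-1}$, the problem (\ref{teq}) is equivalent to
\begin{equation}
T_L(R)=1+\int_0^R dr\,r\,K_R(r)V_L(r)I(r)T_L(r) .
\label{volterra}
\end{equation}
Since $0\leq K_RI\leq KI$ for $r\leq R$, and $I^{-1}V_LI$ is locally bounded, the iteration of (\ref{volterra}) converges. The free Green function with a Dirichlet condition at $R$ is
\begin{equation}
G_R(r,r')=I(r)K_R(r')-\theta(r-r')\left[I(r)K(r')-K(r)I(r')\right] .
\end{equation}
First set $V_L=0$ for $r<\epsilon$, and work on $[\epsilon,R]$. Then $G_RV_L$ is a finite rank operator minus a Volterra operator $\mathcal V$. The latter is trace class and has no nonzero eigenvalues, so $\det(1-\mathcal V)=1$. Moreover, (\ref{volterra}) says that $(1-\mathcal V)^{-1}I=IT_L$. Therefore
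\begin{equation}
\det(1+G_RV_L)=\det\left(1+\int_0^R dr\,r\,K_RV_L\,(1-\mathcal V)^{-1}I\right)=\det T_L(R) .
\end{equation}
Now $G_R=G^{1/2}E_RG^{1/2}$, where $E_R$ is the orthogonal projector onto the vectors $\M_0^{1/2}\psi$ with $\psi$ vanishing for $r\geq R$. The left side is thus $\det(1+E_RB_LE_R)$. Letting $\epsilon\to0$ and then $R\to\infty$, this operator converges in trace norm, which proves (\ref{gy}).

The three types of fluctuation no longer lie in separate partial waves. They are handled as follows.

\begin{itemize}

\item
\underline{Negative Modes}

These need no separate treatment. Each contributes a factor $-1$ to the sign of (\ref{gy}), and only the absolute value enters the rate.

\item
\underline{Zero Modes}

Choose a radius $r_0$, and let $\Psi_{\alpha a}=\int y_\alpha^\dagger\psi_a$ be the components of the zero modes at $r=r_0$. Choose a constant matrix $c_{\alpha a}$, supported on finitely many channels, such that $\det(c^\dagger\Psi)\neq0$. Integrate (\ref{teq}) as before, but with the jump
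\begin{equation}
T_L'(r_0^+)-T_L'(r_0^-)=r_0^{1-k}\,I^{-1}cc^\dagger I\,T_L\big|_{r_0} .
\label{jump}
\end{equation}
The renormalized formulas of Section \ref{renormalization} then hold with the same subtractions and error exponents. They yield a nonzero determinant $D_c$, and the complete prefactor in (\ref{rate}) is
\begin{equation}
\det\left(\frac{\langle\psi_a,\psi_{a'}\rangle}{2\pi}\right)^{1/2}|D'|^{-1/2}
=\frac{|\det(c^\dagger\Psi)|}{(2\pi)^{n_0/2}}\;|D_c|^{-1/2} .
\label{zm}
\end{equation}
This is derived in Appendix A. No normalization integral or numerical differentiation is needed, and it does not matter that the cutoff shifts the zero eigenvalues slightly.

\item
\underline{Positive Modes}

These make $\ln|\det T_L(\infty)|$ diverge as $L\to\infty$, and are the subject of the next Section.

\end{itemize}

\section{Regularization and Renormalization}
\label{renormalization}

\subsection{Subtractions to All Orders}

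Assume for now that $\M$ has no zero modes. We use the standard definition of $D$: the divergent one-loop diagrams are renormalized, and the convergent ones are resummed. For an integer $b>d/2$ let
\begin{equation}
{\det}_b(1+B)=\det\left[(1+B)\exp\sum_{a=1}^{b-1}\frac{(-B)^a}{a}\right],\qquad
\Sigma_b[V]=\sum_{a=1}^{b-1}\frac{(-1)^{a+1}}{a}(VG)^a .
\end{equation}
The first expression is the modified Fredholm determinant, which is finite \cite{simon}. Then
\begin{equation}
D={\det}_b(1+B)\,e^{\Trr\Sigma_b[V]},\qquad
\det T_L(\infty)={\det}_b(1+B_L)\,e^{\Tr\,\Sigma_b[V_L]} .
\label{def}
\end{equation}
The first equation defines $D$, and the second restates (\ref{gy}). The symbol $\Trr$ denotes the one-loop diagram in dimensional regularization, with the pole removed in the $\overline{\rm MS}$ scheme at scale $\mu$. For a convergent diagram it is the ordinary trace, so $D$ does not depend on $b$.

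To compare the two lines of (\ref{def}) we need a power counting rule. Define
\begin{equation}
V^{(0)}=V,\qquad V^{(j+1)}=[\M_0,V^{(j)}] .
\end{equation}
Each $V^{(j)}$ is a differential operator of order at most $j$ with rapidly decreasing coefficients. A {\it word} $W[V]$ is a product of factors $G$ and $V^{(j)}$, containing at least one of the latter. Its {\it degree} is found by counting $2$ for each $G$ and $-j$ for each $V^{(j)}$. Since $P$ commutes with $\M_0$, the word $W[V_L]$ is obtained by replacing each $V^{(j)}$ by $PV^{(j)}P$. For linear combinations of words of degree at least $2$, put
\begin{equation}
\delta_L(W)=\Tr\,W[V_L]-\Trr W[V] .
\end{equation}
In Appendix B we prove the two estimates
\begin{align}
\delta_L(W)&=O(L^{d-s})\qquad\text{if $W$ has degree } s>d ,
\label{est1}\\
\ln\frac{\det_b(1+B_L)}{\det_b(1+B)}&=O(L^{d-2b}) .
\label{est2}
\end{align}
Fix an even integer $J\geq2$ with $J>d-4$, and take $b=J+2$. By (\ref{def}) and (\ref{est2}),
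\begin{equation}
\ln|D|=\ln|\det T_L(\infty)|-\delta_L(\Sigma_b)+O(L^{d-J-4}) .
\label{step}
\end{equation}

The subtraction $\delta_L(\Sigma_b)$ is still nonlocal. We localize it by moving all propagators to the right, using the commutator expansion of Agmon and Kannai in the recursive form due to Polterovich \cite{ak}. Define differential operators $X_q(\lambda)$ and $Y_q[V]$ by
\begin{equation}
X_0=1,\qquad X_{q+1}=[\M_0,X_q]+\lambda VX_q,\qquad Y_{q+1}=(-1)^q\int_0^1d\lambda\;VX_q .
\label{recursion}
\end{equation}
The first few are
\begin{gather}
Y_1=V,\qquad Y_2=-\tfrac12V^2,\qquad Y_3=\tfrac13V^3+\tfrac12VV^{(1)},\nn\\
Y_4=-\tfrac14V^4-\tfrac13VV^{(1)}V-\tfrac23V^2V^{(1)}-\tfrac12VV^{(2)} .
\end{gather}
By induction, $X_q$ for $q\geq1$ is a sum of terms $\lambda^aV^{(j_1)}\cdots V^{(j_a)}$ with $a\geq1$ and $j_1+\dots+j_a=q-a$. The term with $a=1$ is $\lambda V^{(q-1)}$.

The recursion says that $(\M_0+\lambda V)X_qG^{q+1}=X_{q+1}G^{q+1}+X_qG^q$. The alternating sum over $q$ telescopes, and gives the following identity of formal power series in $\lambda$:
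\begin{equation}
(\M_0+\lambda V)^{-1}=\sum_{q=0}^{J}(-1)^qX_qG^{q+1}-(\M_0+\lambda V)^{-1}X_{J+1}G^{J+1} .
\label{resolvent}
\end{equation}
Multiply on the left by $V$, keep the terms through $\lambda^{b-2}=\lambda^J$, and integrate over $0\leq\lambda\leq1$. The left side becomes $\Sigma_b$. The last term becomes a finite sum of words, each of degree at least $2-J+2(J+1)=J+4$. In $Y_{J+1}G^{J+1}$, only the term quadratic in $V$ has degree less than $J+4$. Thus
\begin{equation}
\Sigma_b=\sum_{q=1}^JY_qG^q+\frac12VV^{(J-1)}G^{J+1}+(\text{words of degree}\geq J+4) .
\label{identity}
\end{equation}
This is a finite algebraic identity, so it holds for $V_L$ as well as for $V$. It also holds for the dimensionally continued integrands, because the extra components of the loop momentum only add a multiple of the unit matrix to $m^2$.

The second term of (\ref{identity}) has degree $J+3$, but its trace is smaller than this suggests. In a basis $\xi$ of generalized eigenfunctions of $\M_0$, with eigenvalues $E_\xi$, the trace of $VV^{(J-1)}G^{J+1}$ is the integral over $\xi$ and $\xi'$ of
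\begin{equation}
|V_{\xi\xi'}|^2\,(E_{\xi'}-E_\xi)^{J-1}\,E_\xi^{-J-1} .
\end{equation}
We may exchange $\xi$ and $\xi'$. For $V_L$ the integral converges absolutely, and for $V$ the exchange is a shift of the loop momentum, which dimensional regularization allows. Since $J-1$ is odd, the last factor can then be replaced by $\frac12(E_\xi^{-J-1}-E_{\xi'}^{-J-1})$. Using $[V^{(j)},G]=GV^{(j+1)}G$, we find
\begin{equation}
\delta_L\big(VV^{(J-1)}G^{J+1}\big)=\frac12\,\delta_L\big(V[V^{(J-1)},G^{J+1}]\big)
=\frac12\sum_{a=1}^{J+1}\delta_L\big(VG^aV^{(J)}G^{J+2-a}\big) .
\label{parity}
\end{equation}
The words on the right have degree $J+4$.

Applying (\ref{est1}) to (\ref{identity}) and (\ref{parity}), and substituting in (\ref{step}), we obtain our main result. {\it For every even $J\geq2$ with $J>d-4$, as $L\to\infty$,}
\begin{equation}
\ln|D|=\ln|\det T_L(\infty)|-\sum_{q=1}^J\Tr\big(Y_q[V_L]\,G^q\big)+\sum_{q=1}^J\Trr\big(Y_q[V]\,G^q\big)+O\big(L^{d-J-4}\big) .
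\label{main}
\end{equation}

Both sums are explicit. The operator $Y_q[V_L]$ is computed from the finite matrix $V_L(r)$ and the radial operator (\ref{radial}). It has order at most $\max(q-2,0)$, while the kernel of $G^q$ has $2q-2$ continuous derivatives. Each subtraction is therefore a single radial integral:
\begin{equation}
\Tr\big(Y_q[V_L]G^q\big)=\int_0^\infty dr\,r\;\tr\left[Y_q[V_L]\,\frac{(-\partial_{m^2})^{q-1}}{(q-1)!}\,I(r_<)K(r_>)\right]_{r'=r} ,
\end{equation}
where $\partial_{m^2}$ shifts all the $m_\alpha^2$ together. The terms added back are independent of $L$ and local in spacetime:
\begin{equation}
\Trr\big(Y_q[V]G^q\big)=\int d^dx\int_{\rm ren}\frac{d^dp}{(2\pi)^d}\;\tr\left[\big(e^{-ip\cdot x}\,Y_q\,e^{ip\cdot x}\big)(p^2+m^2)^{-q}\right] .
\end{equation}
The first factor in the trace is a polynomial in $p$. At finite temperature the $p_0$ integral is a Matsubara sum.

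As an example, let $g_q=\int_{\rm ren}\frac{d^dp}{(2\pi)^d}(p^2+m^2)^{-q}$. For one field on $\mathbb R^d$ and $J=4$, the second sum in (\ref{main}) is the spacetime integral of
\begin{equation}
g_1V-\frac{g_2}2V^2+\frac{g_3}{3}\left[V^3+\frac12(\partial V)^2\right]-g_4\left[\frac14V^4+\frac43V(\partial V)^2+\frac12(\Box V)^2\right] .
\end{equation}
The combination multiplying $g_3$ is that of the third heat kernel coefficient \cite{shoji}, as it must be in order to reproduce the logarithmic divergence in $d=6$.

\subsection{Four Dimensions}

For $d\leq5$ we may take $J=2$, and then no derivatives of $V$ appear. Define
\begin{equation}
u_\nu(z)=I_\nu(z)K_\nu(z),\qquad v_\nu(z)=-\frac{\partial u_\nu}{\partial(z^2)} .
\end{equation}
The result (\ref{main}) becomes
\begin{align}
\ln|D|={}&\ln|\det T_L(\infty)|-\sum_\alpha\int_0^\infty dr\left[r\,u_{\nu_\alpha}(m_\alpha r)\,(V_L)_{\alpha\alpha}-\frac{r^3}2\,v_{\nu_\alpha}(m_\alpha r)\,(V_L^2)_{\alpha\alpha}\right]\nn\\
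&+\int d^dx\;\tr\left(g_1V-\frac12g_2V^2\right)+O(L^{d-6}) .
\label{j2}
\end{align}

On $\mathbb R^4$ the Bessel functions can be eliminated. Here $\nu=l+1$, and
\begin{equation}
g_1=\frac{m^2}{16\pi^2}\left(\ln\frac{m^2}{\mu^2}-1\right),\qquad g_2=-\frac1{16\pi^2}\ln\frac{m^2}{\mu^2} .
\label{g4}
\end{equation}
Let $\langle\cdots\rangle$ be the average over the sphere of radius $r$, and let $V_{[j]}$ be the component of $V$ in the spherical harmonics of degree $j$. Write $V_L^2=PV^2P-PVQVP$. Summing the diagonal elements of $V$ or $V^2$ over the harmonics of degree $l$ gives $\nu^2\langle V\rangle$ or $\nu^2\langle V^2\rangle$. The remaining sums are done in Appendix C:
\begin{align}
\sum_{\nu=1}^{L+1}\nu^2u_\nu(z)&=\frac{(L+1)(L+2)}4-\frac{z^2}4\left(\ln\frac{2L+3}{z}-\frac12\right)+O\left(\frac{z^2+z^4}{L^2}\right),
\label{usum}\\
\sum_{\nu=1}^{L+1}\nu^2v_\nu(z)&=\frac14\left(\ln\frac{2L+3}{z}-1\right)+O\left(\frac{1+z^2}{L^2}\right),
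\label{vsum}\\
\Tr\big(PVQVP\,G^2\big)&=\frac1{4L}\sum_{j\geq1}\sigma_j\int_0^\infty dr\,r^3\big\langle\tr\,V_{[j]}^2\big\rangle+O(L^{-2}),
\qquad\sigma_j=\frac{\lfloor(j+1)^2/4\rfloor}{j+1} .
\label{edge}
\end{align}
When these are inserted in (\ref{j2}), the logarithms of $m$ cancel against those in (\ref{g4}), leaving
\begin{align}
\ln|D|={}&\ln|\det T_L(\infty)|-\frac{(L+1)(L+2)}4\int_0^\infty dr\,r\,\langle\tr\,V\rangle\nn\\
&+\frac18\int_0^\infty dr\,r^3\,\big\langle\tr\,(V^2+2m^2V)\big\rangle\left(\ln\frac{2L+3}{\mu r}-1\right)\nn\\
&-\frac1{8L}\sum_{j\geq1}\sigma_j\int_0^\infty dr\,r^3\,\big\langle\tr\,V_{[j]}^2\big\rangle+O(L^{-2}) .
\label{four}
\end{align}

We can now compare with Dunne and Min \cite{dm}. Take one field, a radial potential, and $\mu=m=1$. Then $T_L$ is diagonal and the sum over $j$ vanishes. Since $\ln\frac{2L+3}{r}-1=\ln L-(1+\ln\frac r2)+O(1/L)$, one half of (\ref{four}) tends to their $\overline{\rm MS}$ effective action, including its finite part. Their subtractions were obtained by radial WKB, so this is an independent check. Equation (\ref{four}) shows that the same subtractions, averaged over angles, renormalize every background.

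The last line of (\ref{four}) has no radial counterpart. It accounts for couplings between retained and discarded partial waves. Because $\sigma_j$ grows like $j/4$, it is nonlocal on the sphere. It is the analogue of the boundary term in the strong Szeg\H{o} theorem, which is known for zeroth order operators on spheres \cite{szego}. In $d$ dimensions there are $O(L^{d-2})$ channels next to the cutoff, each with weight $v_\nu\sim1/(4L^3)$. The corresponding term in (\ref{j2}) therefore scales as $L^{d-5}$. This is the reason for building the subtractions in (\ref{main}) from $V_L$ rather than from $V$.

For radial potentials, subtractions of higher order were already available \cite{hurmin,bubbledet,shoji}. In that case the new content of (\ref{main}) is a closed recursion, valid for all orders and dimensions, with a proved remainder.

\subsection{Finite Temperature}

Consider one field on $\mathbb R^3\times S^1$, and an $O(3)$ symmetric periodic bounce, for which $V=\sum_n\hat V_n(r)e^{i\omega_n\tau}$. The matrix $T_L$ splits into blocks $T_{(l)}$ of size $2L+1$. Each solves (\ref{teq}) with $\nu=l+\frac12$, masses $m_n=(m^2+\omega_n^2)^{1/2}$, and potential matrix $\hat V_{n-n'}(r)$. Then (\ref{j2}) reads
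\begin{align}
\ln|D|={}&\sum_{l=0}^L(2l+1)\Bigg\{\ln|\det T_{(l)}(\infty)|-\sum_{|n|\leq L}\int_0^\infty dr\,r\,u_\nu(m_nr)\,\hat V_0\nn\\
&\qquad\qquad\quad+\frac12\sum_{|n|,|n'|\leq L}\int_0^\infty dr\,r^3\,v_\nu(m_nr)\,|\hat V_{n-n'}|^2\Bigg\}\nn\\
&+\int d^4x\left(g_1V-\frac12g_2V^2\right)+O(L^{-2}) .
\label{thermal}
\end{align}
Here $g_2=-\partial g_1/\partial m^2$ and, with $E=({\bf p}^2+m^2)^{1/2}$,
\begin{equation}
g_1=\frac{m^2}{16\pi^2}\left(\ln\frac{m^2}{\mu^2}-1\right)+\int\frac{d^3p}{(2\pi)^3}\,\frac{1}{E\,(e^{\beta E}-1)} .
\end{equation}
The zero mode $\partial_\tau\phi_{\rm cl}$ is removed by a jump (\ref{jump}) in the $l=0$ block, and the three spatial translations by a jump in the $l=1$ block. With (\ref{zm}), this gives the one-loop prefactor of a time dependent thermal bounce without a thin-wall, high temperature or derivative expansion.

\section{Conclusions}
\label{conclusions}

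We have shown that the Gelfand-Yaglom method with an angular momentum cutoff does not need a separable operator. The renormalized determinant is given by the finite matrix problem (\ref{teq}) and the subtractions (\ref{recursion}), with an error $O(L^{d-J-4})$ for any even $J\geq 2$ exceeding $d-4$. In four dimensions the result takes the closed form (\ref{four}), at finite temperature it takes the form (\ref{thermal}), and zero modes are removed by (\ref{zm}).

The work is analytic, and we have not implemented it numerically. With no symmetry the number of coupled channels grows as $L^{d-1}$, although any residual symmetry splits $T_L$ into blocks. The constants in the error estimates depend on $V$, $m$, $\beta$ and $J$, and we make no claim of uniformity in the thin-wall limit. Our assumptions exclude massless fields, gauge and gravitational backgrounds, and infinitely extended defects. The identity (\ref{identity}) is purely algebraic and should remain useful in those cases, but the estimates would have to be established again.

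\section{Appendix A : Zero Mode Contribution}

The jump (\ref{jump}) adds to $V$ the shell potential $r_0^{1-k}\delta(r-r_0)cc^\dagger$. This is the rank $n_0$ operator $\chi\chi^\dagger$, where
\begin{equation}
\chi_a=r_0^{1-k}\,\delta(r-r_0)\sum_\alpha c_{\alpha a}y_\alpha,\qquad\langle\chi_a,\psi_{a'}\rangle=(c^\dagger\Psi)_{aa'} .
\end{equation}
It can be viewed as a gauge fixing term for the collective coordinates \cite{gervais}. It plays the role of the boundary perturbation of McKane and Tarlie \cite{mt}.

The radial kernel of $G$ is continuous, so the vectors $h_a=G^{1/2}\chi_a$ are normalizable and depend continuously on $r_0$. Approximating the delta function by narrow bumps, we see that (\ref{gy}) holds with the jump included, provided $B_L$ is replaced by $B_L+hh^\dagger$.

For a finite rank operator $F$, the diagrams containing $F$ are finite, and (\ref{def}) extends to
\begin{equation}
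D[F]={\det}_b(1+B+F)\,\exp\left\{\Trr\Sigma_b[V]+\sum_{a=1}^{b-1}\frac{(-1)^{a+1}}a\Tr\big[(B+F)^a-B^a\big]\right\} .
\label{df}
\end{equation}
When $1+B+F_2$ is invertible, this satisfies
\begin{equation}
\frac{D[F_1]}{D[F_2]}=\det\left[1+(1+B+F_2)^{-1}(F_1-F_2)\right] .
\label{ratio}
\end{equation}
Indeed, $\Trr\Sigma_b$ cancels from the ratio. The identity is then immediate for trace class $B$, and both sides are continuous in the norm $(\Tr|B|^b)^{1/b}$.

By definition $D_c=D[hh^\dagger]$. Let $e_a$ be an orthonormal basis of zero modes. Omitting the zero eigenvalues is the same as replacing them by $1$, so $D'=D[G^{1/2}ee^\dagger G^{1/2}]$. The operator $\mathcal R=(\M+ee^\dagger)^{-1}$ obeys $\mathcal Re=e$. Hence (\ref{ratio}) gives
\begin{equation}
\frac{D_c}{D'}=\det\begin{pmatrix}1+\chi^\dagger\mathcal R\chi&\chi^\dagger e\\-e^\dagger\chi&0\end{pmatrix}
=|\det(\chi^\dagger e)|^2=\frac{|\det(c^\dagger\Psi)|^2}{\det\langle\psi_a,\psi_{a'}\rangle} .
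\end{equation}
This proves (\ref{zm}). It also shows that $D_c\neq0$, so that $1+B+hh^\dagger$ is invertible. The validity of (\ref{main}) for $D_c$ is shown at the end of Appendix B.

A suitable $c$ always exists. Take $r_0$ so large that $m^2+V>0$ for $r\geq r_0$. A zero mode that vanishes at $r=r_0$ then vanishes for $r>r_0$, by integration by parts, and hence everywhere, by unique continuation. So $\Psi$ has rank $n_0$, and $c$ can be chosen to select $n_0$ independent rows.

As a check, take the $O(4)$ bounce $\Phi(r)$ of \cite{dm}, with $m=1$ and $\Phi\sim\Phi_\infty K_1(r)/r$ at large $r$. Let $c$ be the unit matrix on the four $l=1$ channels. Without the jump, the solutions behaving as $I_2/r$ at the origin and as $K_2/r$ at infinity are $\Phi'/(8\Phi''(0))$ and $-\Phi'/\Phi_\infty$. Their Wronskian, which is $T(\infty)$, vanishes. The jump changes it to their product at $r_0$, namely $-\Phi'(r_0)^2/(8\Phi''(0)\Phi_\infty)$. Also $|\det(c^\dagger\Psi)|=\big(\pi^2\Phi'(r_0)^2/2\big)^2$. The dependence on $r_0$ cancels in (\ref{zm}), and the $l=1$ sector contributes $[2\pi\Phi_\infty\Phi''(0)]^2$. This is the zero mode formula of \cite{dm}.

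\section{Appendix B : Cutoff Estimates}

Here we prove (\ref{est1}) and (\ref{est2}). We write $\|A\|_s=(\Tr|A|^s)^{1/s}$, and use H\"older's inequality for these norms \cite{simon}. The letter $C$ denotes constants independent of $L$. Put
\begin{equation}
\rho=(1+r^2)^{1/2},\qquad Z=\rho^{-2}G^{1/2} .
\end{equation}

We need three properties of $Z$. First, the number of its singular values exceeding $1/t$ equals the number of negative eigenvalues of $\M_0-t^2\rho^{-4}$. This number can only increase if we cut $\mathbb R^k$ into unit cubes with Neumann conditions, and replace $\rho$ by its minimum on each cube. A cube contributes nothing unless $t\rho^{-2}>\min_im_i$, and in that case it contributes at most $C(t\rho^{-2})^d$. The sum over cubes is at most $Ct^d$. So the $j$th singular value of $Z$ is at most $Cj^{-1/d}$. In particular, $B=Z^\dagger(\rho^4V)Z$ has $\|B\|_b<\infty$ for $b>d/2$.

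Second, $\|PZ\|_2^2=\sum_\alpha\int dr\,r\rho^{-4}u_{\nu_\alpha}(m_\alpha r)$ is finite, the sum being over the retained channels. So $B_L$ is trace class.

Third, in every discarded channel either $l>L$ or $|n|>L$. As quadratic forms, on such a channel,
\begin{equation}
\M_0\geq\frac{l(l+k-2)}{r^2}+\omega_n^2\geq C^{-1}L^2\rho^{-4} .
\end{equation}
So the operator norm of $QZ=ZQ$ is at most $C/L$. Combining this with the first property,
\begin{equation}
\|QZ\|_s^s\leq C\sum_{j\geq1}\min\big(L^{-s},j^{-s/d}\big)\leq CL^{d-s},\qquad s>d .
\label{qz}
\end{equation}

For integers $\sigma$ and $\kappa$, let $H^\sigma_\kappa$ be the weighted Sobolev space with norm $\|\M_0^{\sigma/2}\rho^\kappa\psi\|$. We use two standard mapping properties. The operators $G^{\pm1/2}$ map $H^\sigma_\kappa$ boundedly to $H^{\sigma\pm1}_\kappa$. The operator $V^{(j)}$ maps $H^\sigma_\kappa$ boundedly to $H^{\sigma-j}_{\kappa'}$, for every $\kappa'$. The projectors $P$ and $Q$ are orthogonal on all these spaces.

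The inclusion $H^{\sigma+1}_{\kappa+2}\to H^\sigma_\kappa$ is equivalent, through unitary maps commuting with $Q$, to the following operator on $L^2$:
\begin{equation}
\M_0^{\sigma/2}\rho^{-2}\M_0^{-(\sigma+1)/2}=Z\,\left[\M_0^{1/2}\rho^2\,\M_0^{\sigma/2}\,\rho^{-2}\M_0^{-(\sigma+1)/2}\right] .
\end{equation}
The bracket is bounded, because $\M_0^{\sigma/2}$ maps $H^{\sigma+1}_2$ to $H^1_2$. Compose $s$ such inclusions, and use $Q=Q^s$, H\"older's inequality and (\ref{qz}). For any integer $s>d$ this gives
\begin{equation}
\big\|\,Q:H^{\sigma+s}_{\kappa+2s}\to H^\sigma_\kappa\,\big\|_1\leq CL^{d-s} .
\label{embed}
\end{equation}

Now let $A_1$ and $A_2$ be products of factors $G^{1/2}$, $V^{(j)}$ and $P$, to which we assign the degrees $1$, $-j$ and $0$. Suppose that the total degree of $A_1A_2$ is $s>d$, and that it contains at least one $V^{(j)}$. Then
\begin{equation}
\|A_1QA_2\|_1\leq CL^{d-s} .
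\label{key}
\end{equation}
To see this, let $\sigma$ be the degree of $A_2$, and factor the product as
\begin{equation}
L^2\ \xrightarrow{\ A_2\ }\ H^{\sigma}_{\kappa+2s}\ \xrightarrow{\ Q\ }\ H^{\sigma-s}_{\kappa}\ \xrightarrow{\ A_1\ }\ L^2 .
\end{equation}
Take $\kappa=0$ if $A_2$ contains a factor $V^{(j)}$, and $\kappa=-2s$ otherwise. The outer maps are then bounded uniformly in $L$, and (\ref{embed}) applies to the middle one. The same factorization, with $Q$ replaced by $1$, shows that a word of degree $s>d$ is trace class. With $Q$ replaced by $P$, it shows that $W[V_L]$ is trace class for $s\geq2$.

To prove (\ref{est1}), insert the projectors into $W[V]$ one at a time. This expresses $W[V]-W[V_L]$ as a finite sum of products $A_1QA_2$ of degree $s$, each bounded by (\ref{key}).

To prove (\ref{est2}), put $\Delta=B-B_L=QB+PBQ$ and $B(t)=(1-t)B_L+tB$. Then
\begin{equation}
\frac{d}{dt}\ln{\det}_b\big(1+B(t)\big)=(-1)^{b-1}\,\Tr\left[\big(1+B(t)\big)^{-1}B(t)^{b-1}\Delta\right] .
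\end{equation}
Since $1+B$ is invertible and $\|\Delta\|\leq C/L$, the inverse is bounded uniformly for $0\leq t\leq1$ and large $L$. The operator $B(t)^{b-1}\Delta$ is a combination, with bounded coefficients, of finitely many products $A_1QA_2$ of degree $2b$. Using (\ref{key}) and integrating over $t$ gives (\ref{est2}).

Finally we include the jump, so that $B$ becomes $B+F$ with $F=hh^\dagger$. For large $L$ we have $PFP=F$, and $\Delta$ is unchanged. The only new terms, both in the last argument and in the extra traces of (\ref{df}), are products containing $F$ as well as $Q$. The trace norm of such a product, or of its adjoint, is at most $C\max_a\|QAh_a\|$, where $A$ is a product of factors $B$ and $P$.

The generators of rotations and of $\tau$ translations commute with $G$ and $P$. Their repeated commutators with $V$ are bounded, and they can be applied any number of times to $h_a$, which lies in finitely many channels. Let $\Omega$ be the sum of their squares, equal to $l(l+k-2)+\omega_n^2$ on each channel. It follows that $\|\Omega^NAh_a\|$ is bounded uniformly in $L$, for every $N$. Hence $\|QAh_a\|=O(L^{-2N})$. The new terms are smaller than any power of $1/L$, and (\ref{main}) holds for $D_c$.

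\section{Appendix C : Partial Wave Sums in Four Dimensions}

We use the representation $u_\nu(z)=\int_0^\infty dt\,tJ_\nu(t)^2/(t^2+z^2)$ and the Weber-Schafheitlin integrals \cite{watson}. For $\nu\geq2$ they give
\begin{equation}
u_\nu=\frac1{2\nu}-\frac{z^2}{4\nu(\nu^2-1)}+w_\nu,\qquad w_\nu=z^4\int_0^\infty\frac{J_\nu(t)^2\,dt}{t^3(t^2+z^2)} .
\label{w}
\end{equation}
For $\nu\geq3$ we have $\int_0^\infty dt\,t^{-5}J_\nu^2=3/[16\nu(\nu^2-1)(\nu^2-4)]$. Hence, for all $z>0$,
\begin{equation}
0\leq w_\nu\leq Cz^4\nu^{-5},\qquad0\leq\frac{\partial w_\nu}{\partial(z^2)}\leq Cz^2\nu^{-5} .
\label{wbound}
\end{equation}
Define $w_1$ by $u_1=\frac12+\frac{z^2}4\big(\ln\frac z2+\gamma_E-\frac14\big)+w_1$, where $\gamma_E$ is Euler's constant.

Put $\zeta=2|\sin(\theta/2)|$. By Graf's addition theorem \cite{watson}, the $u_\nu(z)$ are the Fourier coefficients in $\theta$ of $K_0(z\zeta)$. Those of $-\ln\zeta$ are $1/(2\nu)$ for $\nu\geq1$ and $0$ for $\nu=0$, and $\zeta^2=2-2\cos\theta$. It follows that the $w_\nu$, for all $\nu\geq1$, are the Fourier coefficients of
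\begin{equation}
K_0(z\zeta)+\left(\ln\frac{z\zeta}2+\gamma_E\right)\left(1+\frac{z^2\zeta^2}4\right)-\frac{z^2\zeta^2}4 .
\end{equation}
This even function is $O(\theta^4\ln|\theta|)$, so its second derivative vanishes at $\theta=0$. Thus $\sum_{\nu\geq1}\nu^2w_\nu=0$, and we have exactly
\begin{equation}
\sum_{\nu=1}^{L+1}\nu^2u_\nu=\frac{(L+1)(L+2)}4+\frac{z^2}4\left(\ln\frac z2+\gamma_E-\frac14-\sum_{\nu=2}^{L+1}\frac{\nu}{\nu^2-1}\right)-\sum_{\nu>L+1}\nu^2w_\nu .
\end{equation}
The sum in parentheses is $\ln(L+\frac32)+\gamma_E-\frac34+O(L^{-2})$. With (\ref{wbound}) this gives (\ref{usum}), and differentiating the exact identity with respect to $z^2$ gives (\ref{vsum}).

For (\ref{edge}) we use the projector $\Pi_l$ onto the harmonics of degree $l$ on $S^3$. Its kernel is $\nu/(2\pi^2)$ times the $SU(2)$ character $\sin\nu\theta/\sin\theta$. The Clebsch-Gordan series therefore gives
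\begin{equation}
\Pi_l(\hat x,\hat x')\,\Pi_{l'}(\hat x,\hat x')=\frac{\nu\nu'}{2\pi^2}\sum_j\frac{\Pi_j(\hat x,\hat x')}{j+1},\qquad j=|l-l'|,\,|l-l'|+2,\dots,l+l' ,
\end{equation}
and so
\begin{equation}
\Tr\big(PVQVP\,G^2\big)=\sum_{l\leq L<l'}\;\sum_j\frac{\nu\nu'}{j+1}\int_0^\infty dr\,r^3\;\tr\left[v_\nu(mr)\,\big\langle V_{[j]}^2\big\rangle\right] .
\end{equation}
Since $V$ is smooth, $\langle V_{[j]}^2\rangle$ decreases faster than any power of $j$ and of $r$. Also $v_\nu\leq1/(2z^2)$. The terms with $j>L/2$ are therefore smaller than any power of $1/L$. For $1\leq j\leq L/2$, both $l$ and $l'$ lie within $j$ of $L$, and (\ref{w}) and (\ref{wbound}) give
\begin{equation}
\nu\nu'v_\nu(z)=\frac1{4L}+O\left(\frac{j+z^2}{L^2}\right) .
\end{equation}
The difference $l'-l$ takes the positive values $j,j-2,\dots$, and the number of pairs $l\leq L<l'$ with a given difference equals that difference. The total number of pairs is $j+(j-2)+\dots=\lfloor(j+1)^2/4\rfloor$, which proves (\ref{edge}).

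\end{document}
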